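\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{corol}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[subsection]{Definition}
\newtheorem{Not}[subsection]{Notation}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OOO}{{\mathcal O}}
\newcommand{\SSS}{{\mathcal S}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\JJ}{{\mathcal J}}
\newcommand{\db}{\bar\partial}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Ext}{\operatorname{Ext}}
\numberwithin{equation}{section}

\title[An optimal vanishing theorem]{An Optimal Vanishing Theorem for Products of Symmetric and Exterior Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

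\begin{document}

\begin{abstract}
Let $E_1,\dots,E_l$ be vector bundles and $L$ a line bundle on a smooth projective variety $X$ of dimension $n$. We prove a vanishing theorem for
$H^{p,q}(X,\bigotimes_j(S^{\alpha_j}E_j\otimes\wedge^{\beta_j}E_j)\otimes L)$
when $\bigotimes_jS^{\alpha_j+\beta_j}E_j\otimes L$ is ample. The case $l=1$ is a theorem of Laytimi and Nahm. The condition is explicit and symmetric in $p$ and $q$. For any given ranks and exponents, it is necessary as well as sufficient for all but finitely many $(n,p,q)$. We also show that for general Schur functors the optimal condition is not symmetric in $p$ and $q$.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\CC$. Let $X$ be a smooth projective variety of dimension $n$, let $E_1,\dots,E_l$ be vector bundles of ranks $e_1,\dots,e_l$ on $X$, and let $L$ be a line bundle. We fix integers
$$\alpha_j\geq0,\qquad 1\leq\beta_j\leq e_j,\qquad k_j=\alpha_j+\beta_j .$$
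For $0\leq p,q\leq n$ we write $H^{p,q}(X,\FF)=H^q(X,\Omega^p_X\otimes\FF)$.

\begin{Def}\label{def}
For integers $r\geq1$ and $m\geq0$ put
\begin{align*}
\phi_j(r)&=(r+\alpha_j)(e_j+\alpha_j-\beta_j)-\alpha_j(\alpha_j+1)\\
&=r(e_j-\beta_j)+\alpha_j(e_j-\beta_j+r-1),\\
\Phi(m)&=\max\Big\{\sum_{j}\phi_j(r_j)\ \Big|\ 1\leq r_j\leq\beta_j,\ \ \sum_j\binom{r_j}{2}\leq m\Big\}.
\end{align*}
\end{Def}

\begin{thm}\label{main}
If $S^{k_1}E_1\otimes\dots\otimes S^{k_l}E_l\otimes L$ is ample, then
$$H^{p,q}\Big(X,\ \bigotimes_{j=1}^l\big(S^{\alpha_j}E_j\otimes\wedge^{\beta_j}E_j\big)\otimes L\Big)=0$$
for $p+q-n>\Phi(m)$, where $m=\min\{n-p,n-q\}$.
\end{thm}

\begin{thm}\label{optimal}
Suppose that $p+q-n\leq\Phi(m)$, where $m=\min\{n-p,n-q\}$. Suppose also that $p+q\leq n$, or that
$$\max\{n-p,n-q\}\geq\sum_j\Big(\alpha_j+\binom{\beta_j+1}{2}\Big).$$
Then there are a variety $X$ of dimension $n$, nef bundles $E_j$ of ranks $e_j$ and an ample line bundle $L$ for which the group in Theorem \ref{main} is not zero.
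\end{thm}

For given $e_j,\alpha_j,\beta_j$, the two theorems therefore decide the vanishing problem for all but finitely many triples $(n,p,q)$.

\begin{corol}\label{corol1}
If $\bigotimes_jS^{\beta_j}E_j\otimes L$ is ample, then $H^{p,q}(X,\bigotimes_j\wedge^{\beta_j}E_j\otimes L)=0$ unless there are integers $1\leq r_j\leq\beta_j$ with
$$\sum_j\binom{r_j}{2}\leq\min\{n-p,n-q\}\quad\text{and}\quad p+q-n\leq\sum_jr_j(e_j-\beta_j).$$
\end{corol}

It is natural to ask whether the optimal condition is symmetric in $p$ and $q$ for every Schur functor. It is not.

\begin{thm}\label{asym}
Let $f\geq4$, $n=3f$ and $\lambda=(f-1,f-1,2)$. Consider triples $(X,E,L)$ with $\dim X=n$, $\rk E=3$ and $S^{2f}E\otimes L$ ample. Then
$$H^{n-1,\,f-2}(X,\SSS_\lambda E\otimes L)=0\quad\text{for all of them,}$$
$$H^{f-2,\,n-1}(X,\SSS_\lambda E\otimes L)\neq0\quad\text{for some of them.}$$
\end{thm}

The first case is the bundle $\wedge^2E\otimes(\det E)^2\otimes L$ in dimension $12$.

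For $l=1$, Theorem \ref{main} is the main theorem of Laytimi and Nahm \cite{LN}; see also \cite{LN98}. Indeed $\Phi(m)=\phi_1(\min\{\beta_1,\delta(m)\})$ in this case, where $\delta(m)$ is the largest $r$ with $\binom r2\leq m$. In \cite{LN} that bound is shown to be attained for $\beta_1=1$ and $p=n$. Theorem \ref{optimal} shows that it is attained for all parameters, for each value of $n-p$ and for each value of $n-q$.

For several factors, the closest result is due to Chaput \cite[\S3]{Ch}. He takes all $E_j$ equal to one ample bundle. With $\sigma=\sum\alpha_j$, $z=\sum(e_j-\beta_j)$ and $\delta=\delta(n-p)$, his bound for $p+q-n$ is $\delta z+\sigma(z+\delta-1)$. This is never smaller than $\Phi(m)$, since $r_j\leq\delta$ and $e_j-\beta_j\leq z$. The bound of Sommese \cite{So} and of \cite{Nagoya} is $\sum\phi_j(\beta_j)$, the value of $\Phi(m)$ for large $m$. For $l$ factors $E\otimes\wedge^{e-1}E$ and $p=n$, these two bounds are $l(l+1)$ and $2l(e-1)$, whereas $\Phi(0)=2l$. For $p=n$, Corollary \ref{corol1} gives the bound of Ein and Lazarsfeld \cite{EL}.

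Two questions remain open. One is the finite set of triples not covered by Theorems \ref{main} and \ref{optimal}. The other is a closed form for the optimal bound when the $E_j$ are required to coincide. That bound can be smaller than $\Phi(m)$, as Manivel's theorem on determinant twists \cite{Ma} shows.

The proof does not use the theorem of \cite{LN}. Its main step is Theorem \ref{higher}, a vanishing theorem for the Koszul complex of any power of the curvature. It comes from the method of Le Potier \cite{LP} applied to $E_j\boxtimes W_j$, where $W_j$ is a bundle on a Grassmannian. Trivial $W_j$ are used in a similar way in \cite{EL} and \cite{Ma}. Section \ref{proof} follows the pattern of the vanishing theorem of Anderson and Davis for modules over exterior algebras \cite{AD}.

\section{The Schur Functor Version of the Theorem}

We write $\SSS_\lambda$ for the Schur functor of a partition $\lambda$, and $\tilde\lambda$ for the transposed partition.

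\begin{Not}
For $0\leq\omega<k$, let $\Gamma^\omega_k$ be the Schur functor of the hook $(\omega+1,1^{k-\omega-1})$. For other $\omega$ put $\Gamma^\omega_k=0$.
\end{Not}

If $E$ has rank $e$, then $\Gamma_k^\omega E=0$ for $\omega<k-e$. For $k\geq1$ the Koszul complex with terms $S^\omega E\otimes\wedge^{k-\omega}E$ is exact, and the cokernel of the map into this term is $\Gamma^\omega_kE$. In particular
$$S^\omega E\otimes\wedge^{k-\omega}E=\Gamma^\omega_kE\oplus\Gamma^{\omega-1}_kE.$$

\begin{thm}\label{hook}
If $\bigotimes_jS^{k_j}E_j\otimes L$ is ample, then
$$H^{p,q}\Big(X,\bigotimes_j\Gamma^{\alpha_j}_{k_j}E_j\otimes L\Big)=0\quad\text{for}\quad p+q-n>\Phi(\min\{n-p,n-q\}).$$
\end{thm}

\begin{prop}
Theorems \ref{main} and \ref{hook} are equivalent.
\end{prop}

\begin{proof}
By the decomposition above, it suffices to check that $\Phi$ does not increase when a pair $(\alpha_j,\beta_j)$ with $\alpha_j\geq1$ and $z=e_j-\beta_j\geq1$ is replaced by $(\alpha_j-1,\beta_j+1)$. This replaces $\phi_j$ by
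$$\phi'_j(r)=r(z-1)+(\alpha_j-1)(z+r-2).$$
We have $\phi'_j(r)\leq\phi_j(r)$ for $r\leq\beta_j$, and $\phi'_j(\beta_j+1)=\phi_j(\beta_j)-2\beta_j$.
\end{proof}

\section{Some Technical Lemmas}

The first lemma also appears in \cite[\S5]{LN}.

\begin{lem}\label{ample}
If $\bigotimes_jS^{k_j}E_j\otimes L$ is ample, then so is $\bigotimes_jE_j^{\otimes k_j}\otimes L$.
\end{lem}

\begin{proof}
Fix an ample divisor $H$. A bundle $V$ is ample if and only if, for some $\varepsilon>0$, one has $\mu_{\min}(g^*V)\geq\varepsilon\deg g^*H$ for every map $g$ from a smooth projective curve \cite[\S\S6.2, 6.4]{La}. In characteristic zero $\mu_{\min}$ is additive on tensor products, and $\mu_{\min}(S^kV)=k\,\mu_{\min}(V)$. So the two bundles have the same $\mu_{\min}$ on every curve.
\end{proof}

Let $r\geq1$ and $t\geq k\geq1$. Let $Y$ be the Grassmannian of $r$-planes in $\CC^{r+t}$, with tautological subbundle $U$ and quotient bundle $Q$, and with the standard metrics. Put
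$$B=\CC[c_1,\dots,c_r,y_1,\dots,y_k]\big/\big(y_a^r+c_1y_a^{r-1}+\dots+c_r\ :\ 1\leq a\leq k\big),$$
where $\deg y_a=2$ and $\deg c_i=2i$. This is a free $\CC[c_1,\dots,c_r]$-module, with basis the monomials of degree less than $r$ in each $y_a$. The symmetric group $\mathfrak S_k$ permutes the $y_a$.

\begin{lem}\label{invariant}
Let $N^\vee$ be the space of $\mathrm U(r+t)$-invariant forms on $Y$ with values in $U^{\otimes k}\otimes\wedge^kQ^*$. Let $y_a$ act on it by the curvature of the $a$-th factor $U$. Then $N^\vee$ is concentrated in the types $(s,s+k)$, $s\geq0$. There is a surjection $B\to N^\vee$ which raises degrees by $k$ and commutes with $\mathfrak S_k$ and the $y_a$. If $t\geq k+rs$, it is injective on the part of $B$ of degree at most $2s$.
\end{lem}

\begin{proof}
Let $\eta$ be the second fundamental form, a $(0,1)$-form with values in $\mathrm{Hom}(Q,U)$. At a base point, the entries $\eta_{i\nu}$ of $\eta$ and $\eta^*_{\nu i}$ of its adjoint freely generate the exterior algebra of forms. The curvature of $U$ is $\Theta=\pm\eta\eta^*$. Let $\eta_k$ be the projection of $\eta^{\otimes k}$ to $U^{\otimes k}\otimes\wedge^kQ^*$. It is $\mathfrak S_k$-invariant because $\eta$ has odd degree.

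By the first fundamental theorem for $GL(U)\times GL(Q)$, the invariant forms are spanned by complete contractions. Such a contraction consists of $k$ open chains $\eta\eta^*\cdots\eta$ and some closed chains. The open chains are of the form $\Theta^i\eta$, and the closed ones are traces of powers of $\Theta$. Let $c_i$ act by the coefficients of the characteristic polynomial of $\Theta$. The entries of $\Theta$ commute, so the Cayley--Hamilton theorem applies. Hence $g\mapsto g\eta_k$ defines a surjection $B\to N^\vee$.

Suppose $g\eta_k=0$, where $g$ has degree at most $2s$ and involves only powers $y_a^i$ with $i<r$. Choose disjoint sets $T_1,\dots,T_r\subset\{k+1,\dots,t\}$ with $s$ elements each. Specialize the generators of the exterior algebra as follows. For $\nu\leq k$, send all $\eta_{i\nu}$ to one odd variable $\tau_\nu$. For $\nu\in T_i$, keep $\eta_{i\nu}$ and $\eta^*_{\nu i}$. Send all other generators to zero.

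Then $\Theta$ becomes diagonal, with entries $z_i=\pm\sum_{\nu\in T_i}\eta_{i\nu}\eta^*_{\nu i}$. The only relations among the $z_i$ are generated by $z_i^{s+1}=0$. The coefficient of $g\eta_k$ with indices $(i_1,\dots,i_k)$ in $U^{\otimes k}$ and $(1,\dots,k)$ in $\wedge^kQ^*$ becomes a non-zero multiple of
$$g(c(z),z_{i_1},\dots,z_{i_k})\,\tau_1\cdots\tau_k .$$
So all the polynomials $g(c(z),z_{i_1},\dots,z_{i_k})$ vanish identically. For distinct numbers $z_1,\dots,z_r$, the polynomial $g(c(z),y)$ then vanishes on the grid $\{z_1,\dots,z_r\}^k$. Hence $g=0$.
\end{proof}

For a finite set $I$ of positive integers, $\Sigma I$ denotes the sum of its elements. In the exterior algebra on $\psi_1,\psi_2,\dots$ we write $\psi_I$ for the corresponding monomial.

\begin{lem}\label{filtration}
Let $h\geq1$. The exterior algebra on $\psi_1,\psi_2,\dots$ has a filtration by monomial ideals $F^0\supset F^1\supset\cdots$, starting with the whole algebra, such that:
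\begin{enumerate}
\item every $\psi_I\in F^d$ has $\Sigma I\geq d$;
\item $F^d/F^{d+1}$ is a finite direct sum of cyclic modules, each generated by some $\psi_J$ with $\Sigma J=d$ and with annihilator $(\psi_1,\dots,\psi_{h+|J|})$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $s\mapsto|I\cap[1,h+s]|-s$ is non-negative at $s=0$, drops by $0$ or $1$ at each step, and is eventually negative. Let $s(I)$ be its first zero, and put $J(I)=I\cap[1,h+s(I)]$. Thus $|J(I)|=s(I)$.

Adding to $I$ a new element $i>h+s(I)$ does not change $J(I)$. Adding a new element $i\leq h+s(I)$ enlarges $J(I)$ strictly. The sets $I$ with a given value $J(I)=J$ are the unions of $J$ with a finite set of integers greater than $h+|J|$. So we may take for $F^d$ the span of the $\psi_I$ with $\Sigma J(I)\geq d$.
\end{proof}

\section{The Borel--Le Potier Complex and its Higher Analogues}

Let $\EE_1,\dots,\EE_l$ be Hermitian holomorphic bundles on a projective manifold $Z$, and let $\FF$ be another holomorphic bundle. Take odd variables $\epsilon_{j,a}$, $1\leq a\leq k_j$, and put $\mathfrak S=\prod_j\mathfrak S_{k_j}$. With $A^{\bullet,\bullet}$ denoting smooth forms, define
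\begin{align*}
M(Z,\EE,\FF)&=\Big(A^{\bullet,\bullet}\big(Z,\bigotimes_j\EE_j^{\otimes k_j}\otimes\FF\big)\otimes\wedge[\epsilon_{j,a}]\Big)^{\mathfrak S}\\
&=\bigoplus_{\omega}A^{\bullet,\bullet}\Big(Z,\bigotimes_j\big(S^{\omega_j}\EE_j\otimes\wedge^{k_j-\omega_j}\EE_j\big)\otimes\FF\Big).
\end{align*}
Here $k_j-\omega_j$ is the degree in the $\epsilon_{j,a}$. We call $\omega=(\omega_1,\dots,\omega_l)$ the weight.

Let $x_{j,a}$ be the Chern curvature of $\EE_j$, acting on the $a$-th factor of $\EE_j^{\otimes k_j}$. These operators commute with each other and with $\db$. For $i\geq0$ put
$$\psi_{j,i}=\sum_ax_{j,a}^i\,\frac{\partial}{\partial\epsilon_{j,a}}.$$
This operator has type $(i,i)$ and raises $\omega_j$ by one. With the usual sign rule, $\db$ and all the $\psi_{j,i}$ have square zero and anticommute. The operator $\psi_{j,0}$ is the Koszul differential.

The next proposition expresses the Borel--Le Potier spectral sequence \cite{LP}, \cite{De} at the level of forms. Let $\pi:P\to Z$ be the fibre product of the bundles $\PP(\EE_j)$ of rank one quotients, and put $\OOO(k)=\OOO(k_1,\dots,k_l)$.

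\begin{prop}\label{BLP}
Suppose that $H^{p,q}(P,\OOO(k)\otimes\FF)=0$ for $p+q>\dim P+c$. Then the complex $(M(Z,\EE,\FF),\ \db+\sum_j\psi_{j,1})$, graded by $p+q+\sum_j(k_j-\omega_j)$, is exact in degrees greater than $\dim Z+\sum_j\rk\EE_j+c$.
\end{prop}

\begin{proof}
Let $\GG^s$ be the bundle on $Z$ of holomorphic $s$-forms on the total space of $\bigoplus_j\EE_j^*$ which are homogeneous of degree $k_j$ along $\EE_j^*$. A holomorphic frame $v$ of $\EE_j$ is a system of fibre coordinates. If $\gamma$ is its connection matrix, the $(1,0)$-forms $dv-\gamma v$ transform like $v$, and $\db(dv-\gamma v)=-(\db\gamma)v$. Here $\db\gamma$ is the curvature. Identifying $v\epsilon$ with $\gamma v-dv$, we see that our complex is the Dolbeault complex of $\bigoplus_s\GG^s\otimes\FF$, graded by $s+q$.

Removing the zero section from each $\EE_j^*$ gives a $(\CC^*)^l$-bundle over $P$. Its invariant $1$-forms make up a bundle $\JJ$ on $P$, with exact sequences
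$$0\to\pi^*\Omega^1_Z\to\JJ\to\bigoplus_j\pi^*\EE_j\otimes\OOO_j(-1)\to0,$$
$$0\to\Omega^1_P\to\JJ\to\OOO_P^{\,l}\to0.$$
Filter $\wedge^s\JJ\otimes\OOO(k)$ by the first sequence. The twists which occur are $\OOO_j(k_j-b)$ with $b\leq\rk\EE_j$, so that $k_j-b>-\rk\EE_j$. Hence there are no higher direct images, and the direct image is $\GG^s$. By the second sequence,
$$H^q(Z,\GG^s\otimes\FF)=H^q(P,\wedge^s\JJ\otimes\OOO(k)\otimes\FF)$$
vanishes for $s-l+q>\dim P+c$. Finally $\dim P+l=\dim Z+\sum\rk\EE_j$.
\end{proof}

Now choose any metrics on the $E_j$, and put $M=M(X,E,L)$ and
$$\overline M=M\Big/\sum_j\psi_{j,0}M=\bigoplus_\omega A^{\bullet,\bullet}\Big(X,\bigotimes_j\Gamma^{\omega_j}_{k_j}E_j\otimes L\Big).$$

\begin{thm}\label{higher}
Suppose that $\bigotimes_jS^{k_j}E_j\otimes L$ is ample, and let $r_1,\dots,r_l$ be any positive integers. Then the complex
$$\Big(\overline M,\ \db+\sum_j\psi_{j,r_j}\Big),\qquad\text{graded by}\quad p+q-n-\sum_j(2r_j-1)\omega_j,$$
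is exact in degrees greater than $d_0=\sum_jr_j(e_j-k_j)$.
\end{thm}

\begin{proof}
Let $N$ be a graded $\CC[y_{j,a}]$-module with a compatible action of $\mathfrak S$, where $\deg y_{j,a}=2$. Put
$$C(N)=\Big(A^{\bullet,\bullet}\big(X,\bigotimes_jE_j^{\otimes k_j}\otimes L\big)\otimes N\otimes\wedge[\epsilon_{j,a}]\Big)^{\mathfrak S}.$$
Give it the differential $\db+\sum(x_{j,a}+y_{j,a})\,\partial/\partial\epsilon_{j,a}$ and the grading $p+q-n+\deg_N-\sum\omega_j$. The functor $C$ is exact. Call $N$ \emph{good} if $C(N)$ is exact in degrees greater than $d_0$.

\medskip
\emph{Step 1: a good module from Grassmannians.} Let $t\geq\max k_j$. Let $Y_j$ be the Grassmannian of $r_j$-planes in $V_j=\CC^{r_j+t}$, and put $W_j=U_j^*$. We apply Proposition \ref{BLP} to
$$Z=X\times\prod_jY_j,\qquad\EE_j=E_j\boxtimes W_j,\qquad\FF=L\otimes\bigotimes_j\wedge^{k_j}Q_j.$$
The bundles $\bigotimes E_j^{\otimes k_j}\otimes L$ on $X$ and $W_j^{\otimes k_j}\otimes\det Q_j$ on $Y_j$ are ample, the first by Lemma \ref{ample}. Their exterior tensor product is ample. Hence so is the line bundle $\mathcal L=\OOO(k)\otimes L\otimes\bigotimes\det Q_j$ on $P$.

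Recall Le Potier's isomorphism $H^{p,q}(P,W\otimes\FF')\simeq H^{p,q}(\PP(W),\OOO(1)\otimes\FF')$, valid for any bundles $W$ and $\FF'$ \cite{LP}. The $W_j$ are globally generated. So repeated use of this isomorphism and the Kodaira--Akizuki--Nakano theorem give
$$H^{p,q}\Big(P,\mathcal L\otimes\bigotimes_jW_j^{\otimes i_j}\Big)=0\quad\text{for}\quad p+q>\dim P+\sum_ji_j(r_j-1).$$
Now $\wedge^{k_j}Q_j=\det Q_j\otimes\wedge^{t-k_j}Q_j^*$. The bundle $\wedge^{t-k_j}Q_j^*$ has a right resolution whose $i$-th term is $\wedge^{t-k_j-i}V_j^*\otimes S^iW_j$, for $0\leq i\leq t-k_j$. So Proposition \ref{BLP} applies with $c=\sum r_j(t-k_j)$. The complex $M(Z,\EE,\FF)$ is therefore exact in degrees greater than
$$n+\sum_jr_jt+\sum_jr_je_j+\sum_jr_j(t-k_j)=n+2t\sum_jr_j+d_0 .$$

Let $N_j$ be the space of invariant forms on $Y_j$ with values in $W_j^{\otimes k_j}\otimes\wedge^{k_j}Q_j$. Grade it by the form degree minus $(2r_jt-k_j)$, and let $y_{j,a}$ act by the curvature of the $a$-th factor $W_j$. It is dual to the space $N^\vee$ of Lemma \ref{invariant}. In particular it lies in degrees at most $0$, and $\db$ vanishes on it for reasons of type. Averaging over the unitary groups shows that $C(\bigotimes N_j)$ is a direct summand of $M(Z,\EE,\FF)$, with degrees lowered by $n+2t\sum r_j$. Hence $\bigotimes N_j$ is good.

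\medskip
\emph{Step 2: the limit $t\to\infty$.} Let $B_j$ be the algebra of Lemma \ref{invariant} for $(r_j,k_j)$, and let $B_j^*$ be its graded dual. In any fixed finite range of degrees, $N_j$ agrees with $B_j^*$ once $t$ is large. The sign introduced by dualizing the curvature is removed by the automorphism $y_a\mapsto-y_a$, $c_i\mapsto(-1)^ic_i$. The group $H^d(C(N))$ depends only on the part of $N$ of degree at least $d-1-n$. Hence $\bigotimes B_j^*$ is good.

\medskip
\emph{Step 3: removing the Chern classes.} Suppose that $N$ is good and that $c:N\to N$ is a surjective endomorphism of positive degree. The exact sequence
$$H^{d-1+\deg c}(C(N))\to H^d(C(\ker c))\to H^d(C(N))$$
shows that $\ker c$ is good. The elements $c_{j,i}$ form an $\mathfrak S$-invariant regular sequence in $\bigotimes B_j$, so we may apply this to them one after another. Thus the dual of $\CC[y_{j,a}]/(y_{j,a}^{r_j})$ is good. This dual is equivariantly isomorphic to $N_0=\CC[y_{j,a}]/(y_{j,a}^{r_j})$, graded so that $\prod y_{j,a}^{r_j-1}$ has degree $0$.

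\medskip
\emph{Step 4: eliminating $y$.} Over $\CC[x]$, the complex $\CC[x]\epsilon\xrightarrow{\,x^r\,}\CC[x]$ is a direct summand of
$$\big(\CC[x,y]/(y^r)\big)\epsilon\xrightarrow{\ x+y\ }\CC[x,y]/(y^r).$$
The inclusion is given by $1\mapsto1$ and $\epsilon\mapsto\sum_{i<r}x^{r-1-i}(-y)^i\epsilon$. For $g=\sum_{i<r}g_i(x)y^i$, the retraction is given by $g\mapsto g(x,-x)$ and $g\epsilon\mapsto(-1)^{r-1}g_{r-1}\epsilon$. The tensor products of these maps over all $(j,a)$ are $\mathfrak S$-equivariant. So $(M,\db+\sum\psi_{j,r_j})$ is a direct summand of $C(N_0)$. A form of type $(p,q)$ and weight $\omega$ is sent to degree
$$p+q-n-\sum_j2(r_j-1)\omega_j-\sum_j\omega_j .$$
This proves the theorem with $M$ in place of $\overline M$.

\medskip
\emph{Step 5: passing to hooks.} We divide by the images of the $\psi_{j,0}$ one at a time. If $M'$ is the complex reached so far and $M''=M'/\psi_{j,0}M'$, there is an exact sequence
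$$0\to M''\xrightarrow{\psi_{j,0}}M'\to M''\to0 .$$
The first map has degree $1-2r_j$. So $H^d(M'')$ injects into $H^{d+2r_j}(M'')$ for $d>d_0$. Since $M''$ is bounded, these groups vanish.
\end{proof}

\section{Proof of the Main Theorem}\label{proof}

We assume that $\bigotimes_jS^{k_j}E_j\otimes L$ is ample. For a weight $\omega$ with all $\omega_j\geq\alpha_j$, put
$$h_j=h_j(\omega)=\min\{\omega_j+1,\ e_j-k_j+\omega_j+1\}\geq1 .$$
Then
\begin{equation}\label{zero}
\Gamma^{s}_{k_j}E_j=0\quad\text{for}\quad s\leq\omega_j-h_j .
\end{equation}
Take commuting variables $u_{j,i}$ for $1\leq i\leq h_j$. Give $u_{j,i}$ the degree $1-2i$, and the weight $-1$ in the $j$-th place. Give a form of type $(p,q)$ the degree $p+q-n$. Let $D_\omega$ be the part of weight $\omega$ of the complex
$$\Big(\overline M\otimes\CC[u_{j,i}],\ \ \db+\sum_{j,i}u_{j,i}\psi_{j,i}\Big).$$

\begin{lem}\label{D}
The complex $D_\omega$ is exact in degrees greater than
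$$\sum_j(\omega_j+1)(e_j-k_j+\omega_j).$$
\end{lem}

\begin{proof}
The ring $R=\CC[u_1,\dots,u_h]$ has a resolution
$$0\to R\to R_1\to\dots\to R_{h+1}\to0 .$$
For $r\leq h$ the terms are
$$R_r=\bigotimes_{i<r}\big(\CC[u_i^{\pm1}]/\CC[u_i]\big)\otimes\CC[u_r^{\pm1}]\otimes\bigotimes_{i>r}\CC[u_i],$$
and $R_{h+1}=\bigotimes_{i}\CC[u_i^{\pm1}]/\CC[u_i]$. Taking the tensor product over $j$, we resolve $D_\omega$ by the complexes
$$D(r)=\Big(\overline M\otimes\bigotimes_jR_{j,r_j}\Big)_{\omega},\qquad1\leq r_j\leq h_j+1,$$
where $D(r)$ stands in position $\sum(r_j-1)$. If some $r_j=h_j+1$, then $D(r)=0$ by \eqref{zero}.

Suppose that all $r_j\leq h_j$. Consider an element $\xi\prod u_{j,i}^{n_{j,i}}$ of $D(r)$, where $\xi$ has type $(p,q)$ and weight $\omega'$. Since $\sum_in_{j,i}=\omega'_j-\omega_j$, its degree is
$$\Big(p+q-n-\sum_j(2r_j-1)\omega'_j\Big)+\sum_j(2r_j-1)\omega_j-\sum_j\sum_{i\neq r_j}2(i-r_j)n_{j,i}.$$
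We have $n_{j,i}\leq-1$ for $i<r_j$ and $n_{j,i}\geq0$ for $i>r_j$. So the terms of the last sum are non-negative, and their total is at least $\sum r_j(r_j-1)$. In particular only finitely many monomials occur in each degree.

Filter $D(r)$ by the sum of the $n_{j,i}$ with $i\neq r_j$. The filtration is finite in each degree, and its graded pieces are sums of shifted copies of the complex of Theorem \ref{higher}. Taking its position into account, $D(r)$ contributes to the cohomology of $D_\omega$ only in degrees at most
$$\sum_j\Big(r_j(e_j-k_j)+(2r_j-1)\omega_j-(r_j-1)^2\Big).$$
The $j$-th term of this sum equals
$$(\omega_j+1)(e_j-k_j+\omega_j)-(\omega_j+1-r_j)(e_j-k_j+\omega_j+1-r_j).$$
Both factors of the second product are non-negative, because $r_j\leq h_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hook}]
Let $\Lambda$ be the exterior algebra on the $\psi_{j,i}$ with $i\geq1$, multigraded by the holomorphic degree and the weight. Multiply $\db$ by $(-1)^{\sum\omega_j}$ and use $q-p$ as the cohomological degree. Then $\overline M$ is a bounded complex of multigraded $\Lambda$-modules. We take hyper-Ext groups in the category of such modules.

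If $\Lambda(p,\omega)$ is the free module with one generator in multidegree $(p,\omega)$, then
$$\Ext^{q-p}(\Lambda(p,\omega),\overline M)=H^{p,q}\Big(X,\bigotimes_j\Gamma^{\omega_j}_{k_j}E_j\otimes L\Big).$$
Let $T(p,\omega)$ be the quotient of $\Lambda(p,\omega)$ by the $\psi_{j,i}$ with $i\leq h_j(\omega)$. Its standard free resolution is the tensor product of $\Lambda(p,\omega)$ with the graded dual of $\CC[u_{j,i}]$, with differential $\sum u_{j,i}\psi_{j,i}$. Therefore $\Ext^s(T(p,\omega),\overline M)$ is a direct summand of $H^{2p+s-n}(D_\omega)$.

Now let $m=\min\{n-p,n-q\}$ and suppose that $p+q-n>\Phi(m)$. Apply Lemma \ref{filtration} to the variables $\psi_{j,1},\psi_{j,2},\dots$ with $h=h_j(\alpha)$. Let $F^\bullet$ be the tensor product of these filtrations, on $\Lambda(p,\alpha)$. Since $h_j(\omega)=h_j(\alpha)+\omega_j-\alpha_j$, the module $F^d/F^{d+1}$ is a finite sum of modules $T(p+d,\omega)$. For each of them there are sets $J_j$ such that, with $r_j=|J_j|+1$,
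$$\omega_j=\alpha_j+r_j-1,\qquad d=\sum_j\Sigma J_j\geq\sum_j\binom{r_j}{2}.$$

We claim that $\Ext^{q-p}(T(p+d,\omega),\overline M)=0$ when $d\leq m$. If some $r_j>\beta_j$, then $\omega_j\geq k_j$ and $D_\omega=0$. Otherwise $(r_j)$ is allowed in Definition \ref{def}, and
$$p+q-n+2d>\sum_j\big(\phi_j(r_j)+r_j(r_j-1)\big)=\sum_j(\omega_j+1)(e_j-k_j+\omega_j).$$
The claim then follows from Lemma \ref{D}. Consequently
$$\Ext^{q-p}\big(\Lambda(p,\alpha)/F^{m+1},\overline M\big)=0 .$$

Let $\xi$ be a $\db$-closed element of $\overline M$ of type $(p,q)$ and weight $\alpha$. It defines a map of complexes $\Lambda(p,\alpha)\to\overline M[q-p]$. A monomial in $F^{m+1}$ has type $(s,s)$ with $s>m$. It annihilates $\xi$, because $p+s>n$ or $q+s>n$. So the map factors through $\Lambda(p,\alpha)/F^{m+1}$, and the class of $\xi$ is zero.
\end{proof}

\section{Optimality}\label{opt}

For positive integers $e,f$ we use two compact K\"ahler manifolds of dimension $ef$. Each carries Griffiths semipositive bundles $E$ and $F$ of ranks $e$ and $f$, with $\det E\simeq\det F$ ample.

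\begin{enumerate}
\item[(a)] The Grassmannian of $f$-planes in $\CC^{e+f}$. Here $E$ is the quotient bundle, $F$ is the dual of the subbundle, and $T_X=E\otimes F$.
\item[(b)] The quotient of the domain of positive $e$-planes in $\CC^{e,f}$ by a torsion-free cocompact lattice in $\mathrm{SU}(e,f)$. Such lattices exist by \cite{Bo}. Here $E$ is the subbundle, $F$ is the dual of the quotient bundle, and $\Omega^1_X=E\otimes F$.
\end{enumerate}

In both cases the identification respects the Chern connections.

\begin{proof}[Proof of Theorem \ref{optimal}]
Let $C$ be a curve of genus $2$. The groups $H^{0,0}$, $H^{1,0}$ and $H^{0,1}$ of the ample bundle $K_C$ are not zero. So $C^n$ with trivial $E_j$ settles the case $p+q\leq n$. Assume from now on that $p+q>n$.

\medskip
\emph{One factor.} Fix $j$ and $1\leq r\leq\beta_j$. Take the manifold (a) or (b) with
$$e=e_j-\beta_j+r,\qquad f=\alpha_j+r .$$
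Put $\mu=(\alpha_j+1,1^{r-1})$, $v=(r-1,r-2,\dots,1)$ and $s=|v|=\binom r2$. The partition $\mu+v=(f,r-1,\dots,1)$ has length $r\leq e$, and its transpose is $\tilde v+(1^f)$. By the Cauchy formula, $\SSS_{\mu+v}E\otimes\SSS_{\tilde v}F\otimes\det F$ is a direct summand of both
$$\wedge^{s+f}(E\otimes F)\qquad\text{and}\qquad\wedge^{s}(E\otimes F)\otimes\SSS_\mu E\otimes\det F .$$
The metric identifies $(0,1)$-forms with tangent vectors. So we obtain a non-zero parallel form with values in $(\SSS_\mu E\otimes\det F)^*$. It has type $(s,s+f)$ in case (a) and type $(s+f,s)$ in case (b). A parallel form is harmonic, so its class is not zero.

Put $E_j=E\oplus\OOO^{\beta_j-r}$ and $L=\det F$. Then $\SSS_\mu E$ is a direct summand of $\Gamma^{\alpha_j}_{k_j}E_j$. By Serre duality we get a non-zero group $H^{p',q'}(\Gamma^{\alpha_j}_{k_j}E_j\otimes L)$ in dimension $n'=ef$. The pair $(n'-p',n'-q')$ is $(s,s+f)$ or $(s+f,s)$, as we wish, and
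$$p'+q'-n'=ef-2s-f=\phi_j(r).$$

\medskip
\emph{Products.} Choose $(r_j)$ which attains $\Phi(m)$. Take the product of the corresponding examples, of type (a) if $p\geq q$ and of type (b) otherwise. By the K\"unneth formula we get an example with $p'+q'-n'=\Phi(m)$. The two numbers $n'-p'$ and $n'-q'$ are
$$\sum_j\binom{r_j}{2}\qquad\text{and}\qquad\sum_j\Big(\alpha_j+\binom{r_j+1}{2}\Big),$$
in the order for which $n'-p'\leq n-p$ and $n'-q'\leq n-q$. A product with $(C,K_C)$ raises either one of these numbers by one and preserves $p'+q'-n'$. So we may assume that both inequalities are equalities. Then $n'\geq n$.

\medskip
\emph{Hypersurface sections.} Put $a=n-p$ and $b=n-q$, so that $a+b<n$. We have $H^{a,b}(X,V)\neq0$, where $\dim X=n'$ and $V$ is the dual of the coefficient bundle. If $n'>n$, let $D$ be a smooth hypersurface section of large degree. By Serre vanishing,
$$H^s(X,\Omega^i_X\otimes V(-\nu D))=0\quad\text{for}\quad s<n',\ \nu\geq1 .$$
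The conormal sequences and induction on $i$ give $H^s(D,\Omega^i_D\otimes V(-\nu D))=0$ for $i+s<n'-1$ and $\nu\geq1$. Hence both maps
$$H^b(X,\Omega^a_X\otimes V)\to H^b(D,\Omega^a_X\otimes V)\to H^b(D,\Omega^a_D\otimes V)$$
are injective. We repeat this until the dimension is $n$, and apply Serre duality.
\end{proof}

\section{The Interchange of $p$ and $q$}

We prove Theorem \ref{asym}. Let $E$ have rank $3$, and put $G=\wedge^2E=E^*\otimes\det E$. Let $\pi:P=\PP(G)\to X$ be the projection. By Bott's formula, the sheaves $\Omega^i_{P/X}(f)$ have no higher direct images. Their direct images $G_i=\SSS_{(f-i,1^i)}G$ are
$$G_0=\SSS_{(f,f,0)}E,\qquad G_1=\SSS_{(f,f-1,1)}E,\qquad G_2=\SSS_\lambda E .$$
If $S^{2f}E\otimes L$ is ample, then $\OOO_P(f)\otimes L$ is ample by Lemma \ref{ample}.

\begin{proof}[Proof of the vanishing]
There is an exact sequence
$$0\to\Omega^n_X\otimes G_1\to\pi_*\big(\Omega^{n+1}_P(f)\big)\to\Omega^{n-1}_X\otimes G_2\to0 .$$
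After tensoring with $L$, the middle term has no cohomology in degrees at least $2$, by the Kodaira--Akizuki--Nakano theorem on $P$. Since $f\geq4$, the group $H^{n-1,f-2}(X,G_2\otimes L)$ injects into $H^{n,f-1}(X,G_1\otimes L)$. Now $G_1$ is a direct summand of
$$(\wedge^2E)^{\otimes(f-2)}\otimes(S^1E\otimes\wedge^3E).$$
For this product $\Phi(0)=f-2$. So the last group vanishes by Lemma \ref{ample} and Theorem \ref{main}.
\end{proof}

The example uses a theta series on a compact quotient, an idea which goes back to Kazhdan \cite{Ka}.

\begin{lem}\label{theta}
Some manifold $X$ of type {\rm(b)}, with $e=3$, carries a line bundle $T$ with a non-zero section $\theta$ and with $c_1(T)=c_1(\det F)$ in real cohomology.
\end{lem}

\begin{proof}
Consider the Hermitian form $\mathrm{diag}(1,1,1,-\sqrt2,\dots,-\sqrt2)$ in $3+f$ variables over $\QQ(\sqrt2,\sqrt{-1})$. It has signature $(3,f)$ at one real place of $\QQ(\sqrt2)$ and is definite at the other. So a torsion-free arithmetic subgroup of its special unitary group is a cocompact lattice in $\mathrm{SU}(3,f)$. The quotient $X$ carries the family of polarized abelian varieties attached to this form \cite{Sh}. The Hodge bundle of the family is the sum of $E\oplus F$, from the first place, and a flat bundle, from the second.

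After shrinking the lattice and applying an isogeny, we may assume that the family is principally polarized and has a level $(4,8)$ structure. The theta constants are then sections of a line bundle $T$ whose square is, up to torsion, the determinant of the Hodge bundle. They have no common zero \cite[Chapter V]{Ig}, so one of them is non-zero on $X$. Finally $2c_1(T)=c_1(E)+c_1(F)=2c_1(\det F)$.
\end{proof}

\begin{proof}[Proof of the non-vanishing]
Take $X$, $T$ and $\theta$ as in Lemma \ref{theta}, and put $L=(\det F)^2\otimes T^{-1}$. Then $\dim X=3f$, the bundle $E$ is nef, and $L$ is ample. Put
$$\GG=R^2\pi_*\big(\Omega_P^{2f+2}(-f)\big)\otimes(\det F)^{-2}.$$
By relative duality the other direct images vanish, and $\GG$ has a filtration $\GG=\GG_0\supset\GG_1\supset\GG_2\supset\GG_3=0$ with
$$\GG_i/\GG_{i+1}=\Omega_X^{2f+i}\otimes G_i^*\otimes(\det F)^{-2}.$$
Since $2f+4<\dim P=3f+2$, the Kodaira--Akizuki--Nakano theorem gives
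\begin{equation}\label{nosection}
H^0(X,\GG\otimes T)=H^2\big(P,\Omega_P^{2f+2}(-f)\otimes L^{-1}\big)=0 .
\end{equation}

We now construct a non-zero section of $(\GG/\GG_2)\otimes T$. All the $\GG_i$ come from $\mathrm{SU}(3,f)$-equivariant bundles on the domain. The summand $G_0\otimes(\det F)^2$ of $\Omega^{2f}_X=\wedge^{2f}(E\otimes F)$ gives a non-zero invariant holomorphic section $\xi$ of $\GG/\GG_1$. The stabilizer of a point is compact, so $\xi$ lifts to an invariant smooth section $\tilde\xi$ of $\GG/\GG_2$. Then $\db\tilde\xi$ is an invariant $(0,1)$-form with values in $\GG_1/\GG_2$.

By the $\partial\db$-lemma, $T$ has a metric whose curvature is that of $\det F$. Let $\nabla$ be its Chern connection. Then $\db(\nabla\theta)=\kappa\,\theta$, where $\kappa$ is an invariant non-degenerate $(0,1)$-form with values in $\Omega^1_X$. By non-degeneracy, $\db\tilde\xi=g(\kappa)$ for a unique invariant bundle map $g:\Omega^1_X\to\GG_1/\GG_2$. Both bundles are tensor constructions in $E$ and $F$, so an invariant map between them is holomorphic. Therefore
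$$\theta\,\tilde\xi-g(\nabla\theta)$$
is a holomorphic section of $(\GG/\GG_2)\otimes T$. It is not zero, since it lifts $\theta\,\xi$.

By \eqref{nosection}, this section has non-zero image in
$$H^1(X,\GG_2\otimes T)=H^1\big(X,\Omega_X^{2f+2}\otimes(\SSS_\lambda E\otimes L)^*\big).$$
The Serre dual of this group is $H^{f-2,\,n-1}(X,\SSS_\lambda E\otimes L)$.
\end{proof}

\end{document}
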